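\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}

\title{Minimal generating sets in Lie groups and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a criterion for an infinite group to have a minimal generating set which applies also to simple groups. We use it to determine exactly which connected Lie groups, compact $p$-adic Lie groups and countable products of nonabelian finite simple groups have such a set as abstract groups. In particular, a nontrivial connected Lie group has a minimal generating set if and only if it is not solvable. The absolute Galois group of every number field also has one.
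\end{abstract}

\section{Introduction}

A generating set of a group is \emph{minimal} if none of its proper subsets generates the group. Generation is always understood in the abstract sense, even when the group carries a topology. This paper is about the following question.

\begin{problem}\label{prob}
Which Lie groups and which profinite groups have a minimal generating set?
\end{problem}

An instance of it goes back to B.~Cs\'ak\'any and F.~G\'ecseg \cite{CG}. In 1965 they asked about the group of all bijective automaton transformations, which is the profinite group of automorphisms of a regular rooted tree, and about its finite-state subgroup. Y.~Lavrenyuk \cite{Lav} proved that both groups have minimal generating sets. His construction for a wreath product starts from a quotient of the bottom group which is already known to have an infinite minimal generating set. For trees this quotient is a vector space over the field with two elements.

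Abelian groups with a minimal generating set were characterized by M.~Hrbek and P.~R\r{u}\v{z}i\v{c}ka \cite{HR}. For perfect groups, negative answers come from the study of cofinality: a group with an infinite minimal generating set is the union of an increasing sequence of proper subgroups. Many infinite products of finite groups are not such unions, as shown by S.~Koppelberg and J.~Tits \cite{KT} and by J.~Saxl, S.~Shelah and S.~Thomas \cite{SST}. Irredundant sets of \emph{topological} generators of Lie groups are a different subject, for which see \cite{CV}. As far as we know, Problem~\ref{prob} has not been answered even for $\mathrm{SO}(3)$, $\SL_2(\R)$ or $\SL_2(\Z_p)$.

We prove a criterion (Theorem~\ref{main}) which requires neither a wreath product decomposition nor a large proper quotient. It leads to the following results.
\begin{itemize}
\item A nondiscrete compactly generated real Lie group has a minimal generating set if and only if it has no open solvable subgroup. The same holds for infinite compact $p$-adic Lie groups and for nontrivial connected metrizable locally compact groups (Theorem~\ref{class}).
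\item A second countable locally compact group has a minimal generating set whenever it has a real or $p$-adic Lie quotient with nonsolvable Lie algebra (Theorem~\ref{lie}). This covers absolute Galois groups of number fields, and nonabelian free profinite and free pro-$p$ groups of finite rank.
\item A product $\prod_{n\in\mathbb N}S_n$ of nonabelian finite simple groups has a minimal generating set if and only if infinitely many pairwise nonisomorphic factors have the same Lie type (Theorem~\ref{prod}).
\item Every Chevalley group over a field which is not algebraic over a finite field has a minimal generating set (Theorem~\ref{chev}).
\end{itemize}
We do not settle Problem~\ref{prob} for arbitrary profinite groups.

Two ideas are borrowed. The first is Lavrenyuk's \cite{Lav}: multiply independent elements by elements of a subgroup, in such a way that the whole subgroup is used. Here the multipliers are recovered through their action on a conjugacy class. The second is the use of a transcendence basis to produce many subgroups of a linear group, as in \cite{SST}. We replace the subfields used there by valuation rings.

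\section{Main theorem}

Let us say that a group $G$ satisfies \emph{the C-condition} if there are a subgroup $D$, an element $a\in D$ and an infinite family $(z_i)_{i\in I}$ of elements of $G$ such that, with $B=\lc dad^{-1} : d\in D\rc$, the following hold.
\begin{enumerate}
\item[(C1)] $|I|\ge |D|$.
\item[(C2)] Every $z_i$ commutes with $a$.
\item[(C3)] $z_i\notin\lc D,\ z_j : j\ne i\rc$ for every $i$.
\item[(C4)] For every choice of elements $s_i\in Dz_i$ we have $G=\lc B,\ s_iBs_i^{-1} : i\in I\rc\cdot D$.
\end{enumerate}

\begin{theorem}\label{main}
The C-condition implies the existence of a minimal generating set.
\end{theorem}

\subsection*{Proof of Theorem \ref{main}}

Let $N$ be the normal closure of $a$ in $G$. By (C4) we have $G=ND$, so we may write $z_i=n_id_i$ with $n_i\in N$ and $d_i\in D$. Split $I$ into two disjoint sets $I_1$, $I_2$ of cardinality $|I|$. By (C1) there are elements $u_i\in D$ such that
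$$\{u_i : i\in I_1\}=D,\qquad \{u_id_i : i\in I_2\}=D.$$
Put $s_i=u_iz_i$, $S=\{s_i : i\in I\}$ and $L=\lc a,S\rc$.

\begin{lemma}\label{indep}
For every $i$, the element $s_i$ does not belong to $\lc a,\ s_j : j\ne i\rc$.
\end{lemma}
\begin{proof}
This subgroup is contained in $\lc D,\ z_j : j\ne i\rc$, which contains $u_i$ but not $z_i$.
\end{proof}

\begin{lemma}\label{gen}
$L=G$.
\end{lemma}
\begin{proof}
By (C2) we have $s_ias_i^{-1}=u_iau_i^{-1}$. Letting $i$ run over $I_1$ gives $B\le L$. Hence $G=LD$ by (C4). If $g=ld$ with $l\in L$ and $d\in D$, then $gag^{-1}\in lBl^{-1}\le L$. Thus $N\le L$. Finally, $s_i$ is congruent to $u_id_i$ modulo $N$. Letting $i$ run over $I_2$ gives $D\le L$, and so $L=LD=G$.
\end{proof}

By Lemmas~\ref{indep} and~\ref{gen}, the set $S$ is a minimal generating set of $G$ if $a\in\lc S\rc$, and $S\cup\{a\}$ is one otherwise. This proves the theorem.

\section{Applications and examples}

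We begin with a form of the criterion for groups with a linear representation. Our reference for Chevalley groups is \cite{Car}.

Let $\Phi$ be a nonempty reduced root system, not necessarily irreducible, and let $\Omega$ be a field. In a Chevalley basis, the root elements of the adjoint Chevalley group are matrices $x_\alpha(\lambda)\in\GL_m(\Omega)$ whose entries are integer polynomials in $\lambda$. For a subring $O$ of $\Omega$ put $E(O)=\lc x_\alpha(\lambda) : \alpha\in\Phi,\ \lambda\in O\rc$. This group is already generated by the subgroups $x_{\pm\alpha}(O)$ with $\alpha$ simple.

Call a matrix $h$ \emph{toral} if it fixes the Cartan subalgebra pointwise and multiplies each root vector $e_\alpha$ by a scalar $\alpha(h)$, where $\alpha\mapsto\alpha(h)$ is a character of the root lattice. Then $hx_\alpha(\lambda)h^{-1}=x_\alpha(\alpha(h)\lambda)$. If
$$n_\alpha(c)=x_\alpha(c)x_{-\alpha}(-c^{-1})x_\alpha(c),\qquad h_\alpha(c)=n_\alpha(c)n_\alpha(1)^{-1},$$
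then $h_\alpha(c)$ is toral and $\beta(h_\alpha(c))=c^{\lc\beta,\alpha^\vee\rc}$.

Valuations are written additively and take real values. Given nontrivial valuations $v_i$ $(i\in I)$ of $\Omega$, we denote their valuation rings by $O_i$. For a finite set $F\subset I$ we embed $\GL_m(\Omega)$ diagonally in $\GL_m(\Omega)^F$, and give the $i$-th factor the $v_i$-adic topology. The subgroup $\GL_m(O_i)$ is open in that factor.

\begin{prop}\label{val}
Let $\rho\colon G\to\GL_m(\Omega)$ be a homomorphism whose image normalizes $E(\Omega)$. Let $(v_i)_{i\in I}$ be an infinite family of nontrivial valuations of $\Omega$ with $|I|\ge|G|$. Put $M_i=\rho^{-1}(\GL_m(O_i))$ and $D=\bigcap_iM_i$. Assume the following.
\begin{enumerate}
\item[\rm(V1)] Every nonzero element of $\Omega$ is a unit of $O_i$ for all but finitely many $i$.
\item[\rm(V2)] $\rho(G)\subset E(\Omega)\rho(D)$.
\item[\rm(V3)] For every finite $F\subset I$, the closure of $\rho(D)$ in $\GL_m(\Omega)^F$ contains $\prod_{i\in F}E(O_i)$.
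\item[\rm(V4)] There are $a\in D$ and elements $z_i\in G$ commuting with $a$, all with toral images, such that for every simple root $\alpha$ and all $i,j\in I$
$$v_j\bigl(\alpha(\rho(a))-1\bigr)=0,\qquad v_j\bigl(\alpha(\rho(z_i))\bigr)\ne0\iff j=i.$$
\end{enumerate}
Then $G$ satisfies the C-condition.
\end{prop}

\begin{proof}
Properties (C1) and (C2) are clear. Property (C3) holds because $z_i\in M_j$ exactly when $j\ne i$. To check (C4), take elements $s_i=u_iz_i$ with $u_i\in D$. For a finite set $F\subset I$ put $P_F=\lc B,\ s_iBs_i^{-1} : i\in F\rc$. We claim that the closure of $\rho(P_F)$ in $\GL_m(\Omega)^F$ contains $E(\Omega)^F$. The argument is an elementary case of the one behind Tits' theorem on unbounded open subgroups \cite{Pra}.

Fix $i\in F$, and let $B_i$ be the intersection of the closure of $\rho(B)$ with the $i$-th factor. The closure of $\rho(B)$ is normal in that of $\rho(D)$. Let $\alpha$ be a simple root or its negative, and let $\lambda\in O_i$. By (V3), the closure of $\rho(D)$ contains the element with $i$-th coordinate $x_\alpha(\lambda)$ and all other coordinates trivial. Taking the commutator of $\rho(a)$ with this element, we get
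$$x_\alpha\bigl((\alpha(\rho(a))-1)\lambda\bigr)\in B_i.$$
By (V4) it follows that $E(O_i)\le B_i$.

Consider $Q=\lc B_i,\ \rho(z_i)B_i\rho(z_i)^{-1}\rc$. For a simple root $\alpha$ choose $\beta=\pm\alpha$ so that $c=\beta(\rho(z_i))$ has $v_i(c)<0$. Then $Q$ contains $x_\beta(c)$ and $x_{-\beta}(-c^{-1})$, and hence $h_\beta(c)$. Conjugating $x_{\pm\beta}(O_i)$ by all powers of $h_\beta(c)$ shows that $Q$ contains $x_{\pm\beta}(\Omega)$. Therefore $E(\Omega)\le Q$. Since $\rho(u_i)$ normalizes both $B_i$ and $E(\Omega)$, we obtain
$$\lc B_i,\ \rho(s_i)B_i\rho(s_i)^{-1}\rc=\rho(u_i)Q\rho(u_i)^{-1}\ge E(\Omega).$$
This proves the claim.

Now let $g\in G$. By (V2) we can write $g=g_0d$ with $\rho(g_0)\in E(\Omega)$ and $d\in D$. The set $F=\{i : g_0\notin M_i\}$ is finite by (V1). By the claim there is $x\in P_F$ such that $x^{-1}g_0\in M_i$ for all $i\in F$. For $j\notin F$ both $P_F$ and $g_0$ lie in $M_j$. Thus $x^{-1}g_0\in D$ and $g\in P_FD$.
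\end{proof}

For the negative results we use two necessary conditions.

\begin{lemma}\label{nec}
Let $G$ have an infinite minimal generating set $S$. Then $G$ is the union of an increasing sequence of proper subgroups, and every finite subset of $G$ lies in a maximal subgroup.
\end{lemma}
\begin{proof}
Choose distinct $s_1,s_2,\ldots\in S$. The subgroups $\lc S\setminus\{s_k : k\ge n\}\rc$ form the required sequence. A given finite subset lies in $\lc S\setminus\{s\}\rc$ for some $s\in S$. By Zorn's lemma there is a subgroup which is maximal among those containing $S\setminus\{s\}$ and not containing $s$. Every larger subgroup contains $S$.
\end{proof}

\subsection*{Groups with a nonsolvable Lie quotient}

We use the following structure theory of a locally compact group $G$ with identity component $G^\circ$, see \cite[Chapter IV]{MZ}. Every one-parameter subgroup of a quotient of $G$ by a closed normal subgroup lifts to $G$. There is a compact subgroup $C$ such that $CG^\circ$ is open. If $G$ is connected, then it has arbitrarily small compact normal subgroups with Lie quotients, and it is generated by a compact connected subgroup together with one-parameter subgroups.

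We also use the weak approximation theorem: a field is dense in the product of its copies topologized by finitely many pairwise inequivalent nontrivial absolute values.

\begin{theorem}\label{lie}
Let $G$ be a second countable locally compact group, and let $K$ be $\R$ or $\Q_p$. Suppose that the quotient of $G$ by some closed normal subgroup is a Lie group over $K$ with nonsolvable Lie algebra. Then $G$ satisfies the C-condition, and therefore has a minimal generating set.
\end{theorem}

We construct the data required in Proposition~\ref{val}. Note that $|G|\le2^{\aleph_0}$.

\paragraph{The representation.}
Let $\mathfrak s\ne0$ be the quotient of the given Lie algebra by its radical, and let $\rho\colon G\to\Aut(\mathfrak s)$ be induced by the adjoint action. All derivations of $\mathfrak s$ are inner, so $\rho$ is a continuous open map. Let $\Omega$ be an algebraic closure of $K$. Choose a regular semisimple element $X\in\mathfrak s$, and a Chevalley basis of $\mathfrak s\otimes\Omega$ for the Cartan subalgebra containing $X$. Thus $\alpha(X)\ne0$ for all roots $\alpha$. The identity component $\mathbf H$ of the algebraic group $\Aut(\mathfrak s)$ satisfies $\mathbf H(\Omega)=E(\Omega)$, so $\rho(G)$ normalizes $E(\Omega)$.

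Replace $X$ by a small nonzero multiple. Then $c(\lambda)=\exp(\lambda\ad X)$ is defined for all $\lambda\in K$ with $|\lambda|\le1$. It is toral, with $\alpha(c(\lambda))=\exp(\lambda\alpha(X))$, and $\alpha(c(1))\ne1$ for all roots.

We may assume that all $c(\lambda)$ lie in $\rho(A)$ for one abelian subgroup $A$ of $G$. For $K=\R$ this follows by lifting the one-parameter subgroup. For $K=\Q_p$ the map $\rho$ is trivial on $G^\circ$, so $\rho(C)$ is open for some compact subgroup $C$. Taking $X$ small enough, we have $c(1)=\rho(g)$ with $g\in C$, and we let $A$ be the closure of $\lc g\rc$.

\paragraph{The valuations.}
Fix a $K$-basis of $\mathfrak s$ and a finite set of representatives for $\rho(G)$ modulo $\rho(G)\cap E(\Omega)$. Let $k$ be a countable subfield of $K$ containing the structure constants and the matrix entries of $c(1)$ and of these representatives. Enlarge $k$ so that the coordinates of the Chevalley basis are algebraic over $k$. The group $\mathbf H$ is defined over $k$.

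Let $\xi_1,\ldots,\xi_d$ be a basis of the additive group generated by the numbers $\alpha(X)$.

\begin{lemma}\label{generic}
There is a family $(\lambda_i)_{i\in I}$ in $K$, with $|I|=2^{\aleph_0}$ and $|\lambda_i|\le1$, such that the elements $y_{il}=\exp(\lambda_i\xi_l)$, for $i\in I$ and $1\le l\le d$, are algebraically independent over $k$.
\end{lemma}
\begin{proof}
Let $f$ be a nonzero polynomial over $\Omega$. Then $f(\exp\lambda\xi_1,\ldots,\exp\lambda\xi_d)$ is a nontrivial linear combination of exponentials with distinct exponents. It is therefore a nonzero power series converging on the compact ball $|\lambda|\le1$, and has finitely many zeros there. So for every subfield $\Omega_0$ of cardinality less than $2^{\aleph_0}$ there is $\lambda$ for which the $d$ elements $\exp\lambda\xi_l$ are algebraically independent over $\Omega_0$. Now use transfinite induction.
\end{proof}

Complete the elements $y_{il}$ to a transcendence basis of $\Omega$ over $k$ by a set $Y\subset K$. Fix real numbers $\gamma_1,\ldots,\gamma_d$ which are linearly independent over $\Q$. Let $v_i$ be a valuation of $\Omega$ which is trivial on $k(Y,\ y_{jl} : j\ne i)$ and has $v_i(y_{il})=\gamma_l$. It is obtained by extending the monomial valuation of the rational function field.

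For finite sets $F\subset I$ and $Y_0\subset Y$, let $\Omega'=\Omega'(F,Y_0)$ be the algebraic closure in $\Omega$ of $k(Y_0,\ y_{il} : i\in F)$. These fields exhaust $\Omega$, and $v_j$ is trivial on $\Omega'$ for $j\notin F$. This gives (V1). All $v_j$ are trivial on the algebraic closure of $k$. Hence the chosen representatives lie in $\rho(D)$, which gives (V2).

Choose $a,z_i\in A$ with $\rho(a)=c(1)$ and $\rho(z_i)=c(\lambda_i)$. Then $a\in D$, and each $\alpha(c(1))-1$ is a nonzero element algebraic over $k$. Each $\alpha(c(\lambda_i))$ is a nonconstant Laurent monomial in $y_{i1},\ldots,y_{id}$. This gives (V4).

\paragraph{Approximation.}
It remains to prove (V3). Put $K'=K\cap\Omega'$. For $i\in F$, the field $k_i$ generated over $k$ by the entries of $c(\lambda_i)$ in the $K$-basis has the same algebraic closure as $k(y_{i1},\ldots,y_{id})$. Consequently $k_i\subset K'$, and $\Omega'$ is algebraic over $K'$. The valuation $v_i$ is nontrivial on $k_i$, while all other $v_j$ are trivial on it. All $v_i$ are trivial on $\Q$. Therefore weak approximation on $K'$ applies to the valuations $v_i$ $(i\in F)$ together with the absolute value of $K$.

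The next lemma is a variant of F.~K.~Schmidt's classical argument for fields with two independent valuations.

\begin{lemma}\label{approx}
Given $\omega_i\in\Omega'$ $(i\in F)$, there is $x\in K'$ which is arbitrarily close to $0$ in $K$ and arbitrarily $v_i$-close to $\omega_i$ for all $i\in F$.
\end{lemma}
\begin{proof}
By weak approximation it suffices to show that $K'$ is $v_i$-dense in $\Omega'$ for each $i\in F$. Let $\omega\in\Omega'$ have minimal polynomial $f$ of degree $n$ over $K'$. Choose a monic $g\in K'[T]$ of degree $n$ which is $v_i$-close to $f$ and is close to $(T-1)\cdots(T-n)$ in the topology of $K$. Simple roots persist under small perturbations, so $g$ splits over $K$. Its roots $r_1,\ldots,r_n$ lie in $K\cap\Omega'=K'$. The sum $\sum_lv_i(\omega-r_l)=v_i(g(\omega))$ is as large as we wish, and hence so is one of its terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
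A connected linear algebraic group over a perfect field is unirational \cite[Theorem 18.2]{Bor}. So there is a dominant rational map $\varphi$ from an affine space to $\mathbf H$, defined over $k$. After translations we may assume that $\varphi$ is regular at $0$ and $\varphi(0)=1$. The image of $\varphi$ on $\Omega'$-points contains a nonempty Zariski open subset $U$ of $\mathbf H(\Omega')$.

Put $\Gamma=\rho(G)\cap\mathbf H(K')$. Since $\rho(G)$ is open, $\varphi(x)\in\Gamma$ for every $K'$-point $x$ which is close to $0$ in the topology of $K$. Applying Lemma~\ref{approx} to each coordinate, we see that the closure of $\Gamma$ in $\GL_m(\Omega)^F$ contains $U^F$. This closure is a group and $UU=\mathbf H(\Omega')$, so it contains $\mathbf H(\Omega')^F$.

Now let $F_0\subset I$ be finite and let $g_i\in E(O_i)$ for $i\in F_0$. Choose $F\supset F_0$ and $Y_0$ so that all $g_i$ lie in $\mathbf H(\Omega')$, and put $g_i=1$ for $i\in F\setminus F_0$. An element of $\Gamma$ which is close enough to $(g_i)_{i\in F}$ lies in $\GL_m(O_i)$ for $i\in F$. It lies in $\GL_m(O_j)$ for $j\notin F$ as well, because $v_j$ is trivial on $\Omega'$. So it belongs to $\rho(D)$. This proves (V3), and Proposition~\ref{val} applies.
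\end{proof}

\begin{cor}
The following profinite groups have minimal generating sets:
\begin{enumerate}
\item the absolute Galois group of any number field;
\item the free profinite and the free pro-$p$ groups of finite rank at least $2$;
\item the profinite completion of any finitely generated subgroup of $\GL_n(\mathbb C)$ which is not virtually solvable.
\end{enumerate}
\end{cor}
\begin{proof}
A closed subgroup of $\GL_n(\Z_p)$ is a $p$-adic Lie group, and its Lie algebra is solvable only if it is virtually solvable \cite{DDMS}. In the first case take an elliptic curve over the field without complex multiplication. By Serre's theorem \cite{Ser}, the action on its Tate module has open image in $\GL_2(\Z_p)$. The groups in the second case map onto the pro-$p$ subgroup of $\SL_2(\Z_p)$ topologically generated by $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$, whose Lie algebra is $\mathfrak{sl}_2$. In the third case, a finitely generated subring of $\mathbb C$ embeds in $\Z_p$ for some $p$ \cite{Cas}. So the subgroup embeds in $\GL_n(\Z_p)$, and its profinite completion maps onto its closure.
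\end{proof}

\subsection*{Classification for Lie groups}

In the solvable case the second condition of Lemma~\ref{nec} fails.

\begin{prop}\label{solv}
Let $G$ be a compactly generated real Lie group or a compact $p$-adic Lie group. If $G$ has an open solvable subgroup, then some finite subset of $G$ lies in no maximal subgroup.
\end{prop}
\begin{proof}
Put $R=K=\R$ in the real case, and $R=\Z_p$, $K=\Q_p$ in the $p$-adic case. There is a series of closed normal subgroups $G=G_0\ge\cdots\ge G_l=1$ in which every factor is of one of two kinds. A factor of the first kind is finitely generated as an abstract group. A factor of the second kind is connected abelian in the real case, and isomorphic to some $\Z_p^d$ in the $p$-adic case. Indeed, in the real case take the closed derived series of $G^\circ$. In the $p$-adic case take the closed derived series of an open normal solvable pro-$p$ subgroup, and refine it by the torsion subgroups of its factors.

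A factor $V$ of the second kind is an equivariant quotient of a free $R$-module $\mathfrak v$ of finite rank on which $G$ acts continuously and linearly. Here $\mathfrak v$ is the Lie algebra of $V$ in the real case, and $V$ itself in the $p$-adic case. Let $T\subset G$ be a finite set containing lifts of generators of all factors of the first kind, and lifts of the images of bases of all the modules $\mathfrak v$.

Suppose that a maximal subgroup $M$ contains $T$. Let $j$ be the largest index with $MG_j=G$. Then $j<l$ and $G_{j+1}\le M$. By the choice of $T$, the factor $V=G_j/G_{j+1}$ is of the second kind. Let $\mathfrak m\subset\mathfrak v$ be the preimage of $(M\cap G_j)/G_{j+1}$. It is a proper additive subgroup containing an $R$-basis of $\mathfrak v$. It is $G$-invariant, because $G=MG_j$ and $G_j$ acts trivially. Let $\Lambda$ be the subring of $\End(\mathfrak v)$ generated by the image of $G$. By the maximality of $M$, the $\Lambda$-module $W=\mathfrak v/\mathfrak m$ is simple.

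Let $\mathfrak l\subset\End(\mathfrak v\otimes_RK)$ be the image of the Lie algebra of $G$, and let $\mathfrak a$ be the $K$-span of $\Lambda\mathfrak l$. The space $\mathfrak l$ lies in the $K$-span of $\Lambda$ and is invariant under conjugation by $G$. Hence $\mathfrak a$ is a two-sided ideal of that span, and $J=\Lambda\cap\mathfrak a$ is an ideal of $\Lambda$. It contains $\exp(Z)-1$ for all small $Z\in\mathfrak l$.

Choose a basis $g_1Z_1,\ldots,g_nZ_n$ of $\mathfrak a$ with $g_r$ in the image of $G$ and $Z_r\in\mathfrak l$. The map
$$(\mu_1,\ldots,\mu_n)\mapsto\sum_rg_r\bigl(\exp(\mu_rZ_r)-1\bigr)$$
sends a neighbourhood of $0$ in $K^n$ into $J$, and its differential at $0$ is an isomorphism onto $\mathfrak a$. So $J$ is an open subgroup of $\mathfrak a$, and therefore an $R$-submodule.

Assume first that $JW\ne0$. Then $\{x\in\mathfrak v : Jx\subset\mathfrak m\}$ is a proper $\Lambda$-submodule containing $\mathfrak m$, and so equals $\mathfrak m$. But this set is an $R$-submodule, since $J$ is. As $\mathfrak m$ contains a basis, we get $\mathfrak m=\mathfrak v$, a contradiction.

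Assume now that $JW=0$. The homomorphism $G\to(\Lambda/J)^\times$ has open kernel and $G$ is compactly generated, so $\Lambda/J$ is a finitely generated ring. It satisfies the polynomial identities of a matrix ring. Simple modules over such a ring are finite. Indeed, a primitive quotient is a finite-dimensional central simple algebra by Kaplansky's theorem. Its centre is a finitely generated ring by the Artin--Tate lemma, and hence a finite field; see \cite[Chapter 13]{MR}. Thus $q\mathfrak v\subset\mathfrak m$ for some positive integer $q$. Since $R=\Z+qR$ and $\mathfrak m$ contains a basis, we again get $\mathfrak m=\mathfrak v$.
\end{proof}

\begin{theorem}\label{class}
Let $G$ be a nondiscrete group of one of the following kinds:
\begin{enumerate}
\item a compactly generated real Lie group;
\item a compact $p$-adic Lie group;
\item a connected metrizable locally compact group.
\end{enumerate}
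Then $G$ has a minimal generating set if and only if it has no open solvable subgroup.
\end{theorem}
\begin{proof}
The group $G$ is second countable and uncountable, so all its generating sets are infinite. In the first two cases $G$ has an open solvable subgroup exactly when its Lie algebra is solvable. The assertion then follows from Theorem~\ref{lie}, Proposition~\ref{solv} and Lemma~\ref{nec}.

Consider the third case. If some Lie quotient of $G$ is not solvable, then $G$ is not solvable and Theorem~\ref{lie} applies. Suppose that all Lie quotients are solvable, and let $C$ be a compact normal subgroup such that $G/C$ is a Lie group. A compact normal subgroup of a connected solvable Lie group lies in a torus, has discrete automorphism group, and so is central. The Lie quotients separate the points of $G$. Hence $C$ is central and $G$ is solvable.

A maximal subgroup not containing $C$ would be normal, and so of prime index. But compact connected groups are divisible \cite{Myc}, so $G$ is generated by divisible subgroups and has no nontrivial finite quotients. Thus all maximal subgroups contain $C$. By Proposition~\ref{solv} for $G/C$, some finite subset of $G$ lies in none of them. By Lemma~\ref{nec}, $G$ has no minimal generating set.
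\end{proof}

Compact generation cannot be omitted in the first case. Consider the group of maps $x\mapsto ux+b$ with $b\in\R$ and $u\in\Q^\times$, where $\Q^\times$ is discrete. Its identity component is abelian. Let $(b_i)$ be a basis of $\R$ over $\Q$, and put $s_i(x)=u_ix+b_i$, where the $u_i$ take all values in $\Q^\times$. Put $a(x)=-x$. Then $s_ias_i^{-1}a$ is the translation by $2b_i$, so $a$ and the $s_i$ generate the group. No $s_i$ can be omitted, and so the group has a minimal generating set.

\subsection*{Groups of Lie type and their products}

To include twisted groups, we consider a field $K$ with an automorphism $\theta$ and an integer $e$, in one of three situations:
\begin{enumerate}
\item[(a)] $K$ is not algebraic over a finite field, $\theta=1$ and $e=1$;
\item[(b)] $K$ is uncountable and $\theta$ has order $e\in\{2,3\}$;
\item[(c)] $K$ is uncountable of characteristic $p\in\{2,3\}$, $\theta^2(x)=x^p$ for all $x$, and $e=2$.
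\end{enumerate}

\begin{lemma}\label{field}
There are elements $\pi_i\in K$ and valuations $v_i$ of $K$, indexed by a set $I$ of cardinality $|K|$, which satisfy {\rm(V1)} and have the following properties.
\begin{enumerate}
\item $v_i(\pi_i)=1$, and $v_j(\theta^l\pi_i)=0$ whenever $|l|<e$ and $(j,l)\ne(i,0)$.
\item Let $F\subset I$ be finite and let $\mu_{il}\in O_i$ for $i\in F$, $0\le l<e$. Then there is $\lambda\in K$ such that each $\theta^l\lambda$, $0\le l<e$, lies in $\bigcap_{j\in I}O_j$ and is arbitrarily $v_i$-close to $\mu_{il}$ for all $i\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K$ is countable, it contains a ring $R_0$ equal to $\Z$ or $\mathbb F_p[t]$. Let $\pi_i$ run over the primes of $R_0$, up to units. Fix a transcendence basis of $K$ over the fraction field of $R_0$. Extend the $\pi_i$-adic valuation to the corresponding rational function field by the Gauss extension, and then arbitrarily to $K$.

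Let $K$ be uncountable and $\theta$ of finite order. Write $K=K_0(\omega)$, where $K_0$ is the fixed field, and let $k$ be the subfield generated by the conjugates $\theta^l\omega$. Choose a transcendence basis $(t_i)$ of $K$ over $k$ inside $K_0$, and put $\pi_i=t_i-\omega$. Let $v_i$ extend the $\pi_i$-adic valuation of $k(t_j : j\in I)$.

In case (c), take a maximal family $(\pi_i)$ such that all the elements $\pi_i$, $\theta\pi_i$ are algebraically independent over $\mathbb F_p$. We claim that they form a transcendence basis. Let $k_1$ be the relative algebraic closure in $K$ of the field they generate, so that $\theta k_1=k_1$. If $x\notin k_1$, then $x$ and $\theta x$ are transcendental over $k_1$, and algebraically dependent over it by maximality. For any such pair $x,y$ put
$$r(x,y)=[k_1(x,y):k_1(x)]\,/\,[k_1(x,y):k_1(y)].$$
The tower law gives $r(x,\theta x)\,r(\theta x,x^p)=r(x,x^p)=1/p$. The two factors are equal, as one sees by applying $\theta$. This is impossible, since they are rational. So the claim holds, and we let $v_i$ extend the $\pi_i$-adic valuation of the rational function field in this basis.

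Property 1 is now clear in all cases. Property (V1) holds in the rational function field. It passes to $K$, because a nonzero algebraic element is a unit whenever all nonzero coefficients of its minimal polynomial are units.

By property 1, the valuations $v_j\circ\theta^l$ with $j\in I$, $0\le l<e$ are pairwise inequivalent. Weak approximation gives an element $\lambda_0$ with the required behaviour at the indices in $F$. Let $F'$ be the finite set of other indices $j$ at which some $\theta^l\lambda_0$ is not integral. It suffices to multiply $\lambda_0$ by an element which is integral for all $v_j\circ\theta^l$, close to $1$ when $j\in F$, and close to $0$ when $j\in F'$.

For countable $K$ such an element exists in $R_0$ by the Chinese remainder theorem. For uncountable $K$ apply weak approximation in the $\theta$-invariant subfield generated by all $\theta^l\pi_j$ with $j\in F\cup F'$, $l\in\Z$. The valuations with the remaining indices are trivial on this subfield.
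\end{proof}

We recall some elements of the twisted groups \cite[Chapter 13, in particular \S13.6]{Car}. Fix a symmetry of the Coxeter graph of order $e$. Let $J=(\alpha_0,\ldots,\alpha_{e-1})$ be the list of successive images of a simple root, with repetitions if the root is fixed, and with $\alpha_0$ short in case (c). The group of Lie type defined by this symmetry and by $\theta$ is a subgroup of $E(K)$. It contains the toral elements
$$h_J(\lambda)=\prod_{l=0}^{e-1}h_{\alpha_l}(\theta^l\lambda),\qquad\lambda\in K^\times,$$
and, for every $\lambda\in K$, an element
$$u_J(\lambda)=x_{\alpha_0}(\lambda)\,x_{\alpha_1}(\theta\lambda)\cdots x_{\alpha_{e-1}}(\theta^{e-1}\lambda)\cdot w(\lambda).$$
Here $w(\lambda)=1$ unless $J$ consists of two adjacent nodes. In that case $w(\lambda)$ is a product of root elements with parameters of the form $c\lambda^r(\theta\lambda)^s$, where $r,s\ge1$ and $c$, $r$, $s$ do not depend on $\lambda$. There are elements $u_{-J}(\lambda)$ of the same form for the negative roots. In case (a) these are just $h_\alpha(\lambda)$ and $x_{\pm\alpha}(\lambda)$.

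\begin{prop}\label{type}
Let $|G|\le|K|$, and let $\rho\colon G\to E(K)$ be a homomorphism whose image contains all $u_{\pm J}(\lambda)$. Suppose that $G$ has an abelian subgroup $A$ whose image contains all $h_J(\lambda)$. Then $G$ satisfies the C-condition.
\end{prop}
\begin{proof}
We apply Proposition~\ref{val} with the valuations of Lemma~\ref{field}. Properties (V1) and (V2) hold.

By property 1 of that lemma, $h_J(\theta^{-l}\pi_i)$ is the product of $h_{\alpha_l}(\pi_i)$ and a toral element lying in every $\GL_m(O_j)$. The sum of the positive coroots is an integer combination of simple coroots, and takes the value $2$ on every simple root. Taking the corresponding product, we find $z_i\in A$ with toral image such that, for every simple $\alpha$, the value $v_j(\alpha(\rho(z_i)))$ is $2$ for $j=i$ and $0$ for $j\ne i$.

Fix an index $i_0$ and put $a=z_{i_0}$. Then $\alpha(\rho(a))\ne1$ for all simple $\alpha$. Delete from $I$ the index $i_0$, the finitely many indices at which some $\alpha(\rho(a))-1$ is not a unit, and the finitely many at which one of the constants $c$ above is not integral. Now (V4) holds.

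To prove (V3), take a finite set $F$, an index $i\in F$, a simple root $\alpha_l\in J$ and $\mu\in O_i$. Apply property 2 of Lemma~\ref{field} with $\mu_{il}=\mu$ and all other prescribed values equal to $0$. The resulting element $u_J(\lambda)$ lies in $\rho(D)$. It is close to $x_{\alpha_l}(\mu)$ in the $i$-th factor and close to $1$ in the other factors. The same argument applies to $-\alpha_l$. These root elements generate $E(O_i)$.
\end{proof}

\begin{theorem}\label{chev}
Let $K$ be a field which is not algebraic over a finite field. Then every Chevalley group over $K$ has a minimal generating set. In particular, this holds for $\SL_n(K)$ and $\mathrm{PSL}_n(K)$, $n\ge2$.
\end{theorem}
\begin{proof}
Such a group is generated by its root subgroups and has cardinality $|K|$. Apply Proposition~\ref{type} in case (a) to its adjoint representation and its diagonal subgroup, and then apply Theorem~\ref{main}.
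\end{proof}

In the last theorem a Lie type may be twisted, and it includes the rank.

\begin{theorem}\label{prod}
Let $(S_n)_{n\in\mathbb N}$ be nonabelian finite simple groups. The full direct product $G=\prod_nS_n$ has a minimal generating set if and only if infinitely many pairwise nonisomorphic groups $S_n$ have the same Lie type.
\end{theorem}
\begin{proof}
Saxl, Shelah and Thomas \cite[Theorem 1.9]{SST} proved that if there are no such factors, then $G$ is not the union of an increasing sequence of proper subgroups. In that case Lemma~\ref{nec} applies.

Conversely, take infinitely many pairwise nonisomorphic factors of one type, and a nonprincipal ultrafilter on their indices. Each of these factors is a subgroup of $E(K_n)$ defined by a field automorphism $\theta_n$, where $K_n$ is finite and $|K_n|\to\infty$. The ultraproduct $K$ of the fields $K_n$ has cardinality $2^{\aleph_0}=|G|$. Together with the ultraproduct $\theta$ of the $\theta_n$, it falls under (a), (b) or (c).

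Passing to the ultraproduct in each matrix entry gives a homomorphism $\rho\colon G\to\GL_m(K)$. By the Bruhat decomposition, every element of $E(K_n)$ is a product of boundedly many root elements. Hence $\rho(G)\le E(K)$. The image contains all $u_{\pm J}(\lambda)$. The product of the toral subgroups of the chosen factors is abelian, and its image contains all $h_J(\lambda)$. Proposition~\ref{type} and Theorem~\ref{main} complete the proof.
\end{proof}

For example, $\prod_{p\ge5}\mathrm{PSL}_2(\mathbb F_p)$ has a minimal generating set, while $\prod_{n\ge3}\mathrm{PSL}_n(\mathbb F_2)$ has none.

\begin{thebibliography}{99}

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Car} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{Cas} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976).

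\bibitem{CV} T.~Cohen and I.~Vigdorovich, \emph{On the maximal size of irredundant generating sets in Lie groups and algebraic groups}, arXiv:2603.09640.

\bibitem{CG} B.~Cs\'ak\'any and F.~G\'ecseg, \emph{On the group of automaton permutations} (Russian), Kibernetika (1965), no.~5.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{HR} M.~Hrbek and P.~R\r{u}\v{z}i\v{c}ka, \emph{Characterization of abelian groups with a minimal generating set}, Quaest. Math. \textbf{38} (2015).

\bibitem{KT} S.~Koppelberg and J.~Tits, \emph{Une propri\'et\'e des produits directs infinis de groupes finis isomorphes}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974).

\bibitem{Lav} Y.~Lavrenyuk, \emph{Minimal generating sets in wreath products}, arXiv:1210.0150.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

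\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Myc} J.~Mycielski, \emph{Some properties of connected compact groups}, Colloq. Math. \textbf{5} (1958).

\bibitem{Pra} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem{SST} J.~Saxl, S.~Shelah and S.~Thomas, \emph{Infinite products of finite simple groups}, Trans. Amer. Math. Soc. \textbf{348} (1996); arXiv:math/9605202.

\bibitem{Ser} J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\end{thebibliography}

\end{document}
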